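# Near-Linear Time Algorithms for Reconciling Trees Under Duplication, Transfer and Loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a cheapest duplication-transfer-loss (DTL) reconciliation of a rooted binary gene tree with $m$ leaves and an undated rooted binary species tree with $n$ leaves. The fastest known algorithm is the $O(mn)$ dynamic program of Bansal, Alm and Kellis (2012). Without transfers the problem can be solved in linear time. With transfers, to our knowledge, no subquadratic algorithm was known, even when losses are free.

We give two exact deterministic algorithms. The first is for the case where losses are free and takes $O(n+m\log m)$ time. The second allows arbitrary nonnegative event costs and takes $O(n+m\log^3 m)$ time. Both build on the method of Brodal and Mampentzidis for the triplet distance, which decomposes one tree and scans contracted versions of the other. We show that a sequential dynamic program can be run through this recursion, with convex hulls as the counters on the contracted edges.

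## 1 Introduction

The history of a gene family can be drawn as a tree, and so can the history of the species that carry the genes. The two trees rarely agree. Genes are duplicated, they are lost, and, particularly among microbes, they are transferred between lineages. A *reconciliation* explains the disagreement by drawing the gene tree inside the species tree and naming the event at each branching. Given a price for each kind of event, we ask for the cheapest explanation. The same question arises for parasites and their hosts, where a transfer is a host switch.

If transfers are forbidden, it is optimal to map each gene node to the lowest common ancestor of the species below it, and this takes linear time [9, 14]. With transfers a gene node has many plausible images, and the known algorithms fill a table indexed by a gene node and a species node. In this paper we find an optimal reconciliation in near-linear time, without writing this table out.

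**Problem Definition.** All trees are rooted, and every internal node has two children. A node counts as its own descendant. We write $x\preceq s$ if $x$ is a descendant of $s$, and $x\parallel s$ if neither is a descendant of the other.

The input is a gene tree $G$ with $m\ge2$ leaves, a species tree $S$ with $n$ leaves, an arbitrary map $\sigma$ from the leaves of $G$ to the leaves of $S$, and costs $\delta,\tau,\lambda\ge0$ for a duplication, a transfer and a loss. Let $d(s)$ be the depth of $s$ in $S$.

A *reconciliation* extends $\sigma$ to a map $\mu$ from the nodes of $G$ to the nodes of $S$, and assigns an event to every internal node $g$. Let $s=\mu(g)$, and let $x,y$ be the images of the children of $g$, in either order. The possible events are the following.

| Event | Condition | Cost |
|---|---|---|
| speciation | $x,y$ are descendants of different children of $s$ | $\lambda(d(x)+d(y)-2d(s)-2)$ |
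| duplication | $x\preceq s$ and $y\preceq s$ | $\delta+\lambda(d(x)+d(y)-2d(s))$ |
| transfer | $x\preceq s$ and $y\parallel s$ | $\tau+\lambda(d(x)-d(s))$ |

The *DTL reconciliation problem* asks for a reconciliation of minimum total cost. This is the undated problem of Bansal et al. [1]. Their definition also names a recipient species for each transfer and charges for the losses between the recipient and $y$. Taking $y$ as the recipient is always allowed and is free, so we omit it.

The table below compares earlier bounds with the new ones. Arithmetic on costs takes unit time (see Section 5).

| Year | Reference | Time | Transfers | Loss Cost |
|---|---|---|---|---|
| 1997 | Zhang [14] | $O(n+m)$ | no | any |
| 2009 | Tofigh [12] | $O(mn)$ | yes | $0$ |
| 2012 | Bansal et al. [1] | $O(mn)$ | yes | any |
| 2026 | new | $O(n+m\log m)$ | yes | $0$ |
| 2026 | new | $O(n+m\log^3m)$ | yes | any |

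**Related Work.** Reconciliation goes back to Goodman et al. [9]. The scenarios with transfers used here were formalized by Tofigh, Hallett and Lagergren [13], who minimize duplications and transfers. Bansal et al. [1] obtained $O(mn)$ time with losses included. As in [1], we do not require that the transfers can be ordered consistently in time, since that requirement makes the problem NP-hard [13]. Doyon et al. [5] solve a different version in which the species tree is dated. For dated trees, Drinkwater and Charleston [6] exploit unfilled table entries to obtain subquadratic time for selected tree shapes.

Our techniques come from tree comparison. Cole et al. [4] compute a maximum agreement subtree of two binary trees in $O(n\log n)$ time by combining centroid paths with induced subtrees. Brodal et al. [2] obtain the same bound for the triplet distance with a data structure that is repeatedly contracted. The closest method is that of Brodal and Mampentzidis [3]. They cut one tree into components with at most one edge from below. For each component they contract the other tree to the leaves of the component, and keep counters on the edges for what was removed. The use of lower envelopes in dynamic programming is also classical, see for example [8].

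**Contribution.** We show that DTL reconciliation takes $O(n+m\log^3m)$ time for all costs, and $O(n+m\log m)$ time when $\lambda=0$. For two trees of equal size, this lowers the bound from quadratic to near-linear, with no assumption on their shapes.

The decomposition and the contractions are adapted from [3]. Two further ideas are needed. First, triplets can be counted independently in each component, whereas here the output of one component is the input of the next. A recursive call must therefore report what it did to the table entries that were contracted away. We show that its effect on a contracted edge is given by one number and two concave functions, and that these functions have few pieces in total. Second, when losses have a cost, a constant number of minima per edge no longer determines the future of the computation. We show that $O(\log m)$ convex hulls per edge do.

**Outline of the Paper.** Section 2 reviews the quadratic dynamic program. Section 3 describes the new recursion and analyzes it for $\lambda=0$. Section 4 extends the analysis to general costs. Both sections compute the optimal cost, and Section 5 explains how to obtain the reconciliation itself. Section 6 lists open problems.

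## 2 Previous Approaches

**The $O(mn)$ Algorithm.** We derive a variant of the dynamic program of [1] in which events are placed as low as possible. Call a reconciliation *tight* if every duplication node and every transfer node has the same image as one of its children.

**Lemma 1.** *Some optimal reconciliation is tight.*

*Proof.* Among the optimal reconciliations, choose one that maximizes $\sum_g d(\mu(g))$, and subject to this has the fewest duplications. Suppose that $g$ violates tightness, and let $s=\mu(g)$.

If $g$ is a duplication whose children are mapped below different children of $s$, we make $g$ a speciation. The cost does not increase and there are fewer duplications, a contradiction.

Otherwise, $s$ has a child $s'$ such that all non-transferred children of $g$ are mapped to descendants of $s'$. Move $\mu(g)$ to $s'$. A node that is incomparable with $s$ is incomparable with $s'$, so the events at $g$ and at its parent remain valid. The cost at $g$ drops by at least $\lambda$, and the cost at its parent rises by at most $\lambda$. The sum of depths increases, again a contradiction. ∎

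A *table* is a function from the nodes of $S$ to $\mathbb R\cup\{\infty\}$. For a node $g$ of $G$, let $F_g(s)$ be $\lambda d(s)$ plus the minimum cost of a tight reconciliation of the subtree of $g$ with $\mu(g)=s$. If $g$ is a leaf, then $F_g$ equals $\lambda d(\sigma(g))$ at $\sigma(g)$ and is infinite elsewhere. By Lemma 1, the optimal cost is $\min_s(F_g(s)-\lambda d(s))$ for the root $g$.

For a table $A$ define
$$\mathrm{in}_A(s)=\min_{x\preceq s}A(x),\qquad \mathrm{out}_A(s)=\min_{x\parallel s}\big(A(x)-\lambda d(x)\big),$$
where an empty minimum is $\infty$. For tables $A$ and $B$ define
$$
(A\otimes B)(s)=\min\begin{cases}
\mathrm{in}_A(s_1)+\mathrm{in}_B(s_2)-\lambda d(s)-2\lambda,\\
A(s)+\min\{\delta+\mathrm{in}_B(s)-\lambda d(s),\ \tau+\mathrm{out}_B(s)\},\\
B(s)+\min\{\delta+\mathrm{in}_A(s)-\lambda d(s),\ \tau+\mathrm{out}_A(s)\}.
\end{cases}\tag{1}
$$
The first line is taken for both orders $(s_1,s_2)$ of the children of $s$, and is omitted if $s$ is a leaf.

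For a nonempty set $\Lambda$ of leaves of $S$, let $K(\Lambda)$ consist of these leaves and the lowest common ancestors of their pairs. The *contracted tree* $S|\Lambda$ is the binary tree on $K(\Lambda)$ with the ancestor relation of $S$. It has $2|\Lambda|-1$ nodes. Depths always refer to $S$. Let $|g|$ be the number of leaves below $g$, and let $\Lambda_g$ be the image of these leaves under $\sigma$.

**Lemma 2.** *If $g$ has children $a$ and $b$, then $F_g=F_a\otimes F_b$. Every table $F_g$ is finite on $\Lambda_g$ and infinite outside $K(\Lambda_g)$.*

*Proof.* A tight reconciliation below $g$ consists of tight reconciliations below $a$ and $b$ and a tight event at $g$. If $\mu(a)=x$ and $\mu(b)=y$, the best two subtrees cost $F_a(x)-\lambda d(x)$ and $F_b(y)-\lambda d(y)$. Adding $\lambda d(s)$ and the event cost gives the first line of (1) for a speciation. It gives the second line for a duplication or transfer with $x=s$, and the third for one with $y=s$.

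In a tight reconciliation every internal node is mapped to the image of a child or to the lowest common ancestor of the two images. Hence all images lie in $K(\Lambda_g)$.

Finally, map every internal node to the image of an arbitrarily chosen child. All images are then leaves, so each node is a valid duplication or transfer. Suitable choices map $g$ to any given leaf of $\Lambda_g$. ∎

One product (1) takes $O(n)$ time, which gives the $O(mn)$ bound.

**Using Contracted Trees.** By Lemma 2 it is enough to evaluate (1) on $S|\Lambda_g$, which takes $O(|g|)$ time. This is fast for a balanced gene tree, but it is still quadratic for a caterpillar. Nor can we simply update a few entries of the larger child's table. Attaching a single gene leaf may change all finite entries, by amounts that depend on their positions and values.

## 3 The New Algorithm for Free Losses

In this section we obtain $O(n+m\log m)$ time for $\lambda=0$. The algorithm and its correctness are presented for arbitrary $\lambda$, since Section 4 reuses them. Only Section 3.4 assumes $\lambda=0$.

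**Overview.** We cut $G$ into components, each a piece of a path together with the subtrees hanging from it. A component transforms the table that enters it from below into the table at its top. To process the component, we contract $S$ to the species that occur in it. Entries at the remaining nodes are computed explicitly. The other entries are seen only through counters on the edges. When a recursive call ends, it returns a *rule* for every edge, from which the caller updates its own, finer, counters.

### 3.1 Modified Centroid Decomposition

We use a variant of the decomposition in [3]. First swap children so that $G$ is *left-heavy*, that is, no right child has more leaves than its sibling.

A *component* is a nonempty sequence $C=(g_1,\dots,g_r)$ of internal nodes, where $g_i$ is the left child of $g_{i+1}$, together with the subtrees of their right children $b_1,\dots,b_r$. Put
$$w(C)=\sum_i|b_i|,\qquad \Lambda_C=\bigcup_i\Lambda_{b_i},\qquad A\otimes C=(\cdots(A\otimes F_{b_1})\otimes\cdots)\otimes F_{b_r}.$$
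We call $w(C)$ the *weight* of $C$. Note that $|\Lambda_C|\le w(C)$.

For an internal node $g$, let $\ell(g)$ be its leftmost leaf. Let $C(g)$ be the component formed by all internal nodes on the path from $\ell(g)$ to $g$. Then $F_g=F_{\ell(g)}\otimes C(g)$.

The *decomposition* is a tree of components. Its root is $C(g)$ for the root $g$ of $G$. The children of a component $C=(g_1,\dots,g_r)$ are as follows.

- If $r\ge2$, let $j$ be least with $\sum_{i\le j}|b_i|>w(C)/2$. The children are the nonempty sequences among $C_1=(g_1,\dots,g_{j-1})$, $C_2=(g_j)$ and $C_3=(g_{j+1},\dots,g_r)$. Both $C_1$ and $C_3$ have weight at most $w(C)/2$.
- If $r=1$, the only child is $C(b_1)$. There is no child if $b_1$ is a leaf.

The children of $C$ can be found in $O(w(C))$ time.

**Lemma 3.** *The decomposition has height $O(\log m)$. The weights sum to $O(m\log m)$ over all components, and to $O(m)$ along any root-to-leaf path.*

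*Proof.* The children of a component contain disjoint subsets of its leaves. Hence every level has total weight at most $m$, and it suffices to show that the weight halves within three levels.

Since $G$ is left-heavy, every right subtree in $C(b)$ has at most $|b|/2$ leaves. Thus every child of $C(b)$ has weight at most $|b|/2$. It follows that the weight halves within two levels below a component with $r=1$. For a component with $r\ge2$, every child either has at most half the weight or has $r=1$. ∎

### 3.2 Rules for Contracted Edges

Fix a leaf set $\Lambda$ and a node $y\in K(\Lambda)$. The *spine* $P(y)$ consists of the nodes of $S$ strictly between $y$ and its parent in $S|\Lambda$. If $y$ is the root of $S|\Lambda$, the spine consists of all proper ancestors of $y$.

Each $s\in P(y)$ has one child that does not lead to $y$, called its *side child*. The *side* $N(y)$ consists of all descendants of these side children. The set $K(\Lambda)$, the spines and the sides partition the nodes of $S$. For a table $A$ and a spine node $s$, let $H_A(s)$ be the value of $\mathrm{in}_A$ at the side child of $s$.

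Let $J(y)$ be the real interval $[d(p),d(y)]$, where $p$ is the parent of $y$ in $S|\Lambda$. For the root, let $J(y)=[-1,d(y)]$.

A *rule* at $y$ is a triple $(\gamma,\psi,\varphi)$. Here $\gamma$ is a real number, and $\psi,\varphi$ are concave piecewise linear functions on $J(y)$. We also allow $\varphi\equiv\infty$. The rule *takes $A$ to $A'$* if
$$A'(x)=A(x)+\gamma\qquad\text{for all }x\in N(y),\tag{2}$$
$$A'(s)=\min\{A(s)+\psi(d(s)),\ H_A(s)+\varphi(d(s))\}\qquad\text{for all }s\in P(y).\tag{3}$$
Informally, $\gamma$ is the price for the gene lineage of staying in the side, $\psi$ is the price of staying on the spine, and $\varphi$ is the price of moving from the side to the spine.

**Lemma 4.** *Let $B=F_b$, $\Lambda=\Lambda_b$ and $y\in K(\Lambda)$. For every table $A$, the following rule at $y$ takes $A$ to $A\otimes B$:*
$$
\begin{aligned}
\gamma&=\tau+\min\Big\{\mathrm{out}_B(y),\ \min_{x\preceq y}\big(B(x)-\lambda d(x)\big)\Big\},\\
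\psi(t)&=\min\{\tau+\mathrm{out}_B(y),\ \delta+\mathrm{in}_B(y)-\lambda t\},\\
\varphi(t)&=\mathrm{in}_B(y)-\lambda t-2\lambda .
\end{aligned}
$$

*Proof.* By Lemma 2, $B$ is infinite outside $K(\Lambda)$ and finite at some descendant of $y$. In particular $\gamma$, $\psi$ and $\varphi$ are finite.

Let $x\in N(y)$. Then $B$ is infinite on the whole subtree of $x$, so (1) reduces to $A(x)+\tau+\mathrm{out}_B(x)$. The nodes of $K(\Lambda)$ incomparable with $x$ are the descendants of $y$ and the nodes incomparable with $y$. This gives (2).

Let $s\in P(y)$. Then $B(s)=\infty$, which removes the third line of (1). The nodes of $K(\Lambda)$ below $s$ are exactly those in the subtree of $y$. Hence $\mathrm{in}_B(s)=\mathrm{in}_B(y)$ and $\mathrm{out}_B(s)=\mathrm{out}_B(y)$, and the second line equals $A(s)+\psi(d(s))$. In the first line, $\mathrm{in}_B$ is infinite at the side child and equals $\mathrm{in}_B(y)$ at the other child. That line therefore equals $H_A(s)+\varphi(d(s))$. ∎

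**Lemma 5.** *Suppose that $(\gamma_1,\psi_1,\varphi_1)$ takes $A$ to $A'$ and $(\gamma_2,\psi_2,\varphi_2)$ takes $A'$ to $A''$, both at $y$. Then their* composition
$$\big(\gamma_1+\gamma_2,\ \ \psi_1+\psi_2,\ \ \min\{\varphi_1+\psi_2,\ \gamma_1+\varphi_2\}\big)\tag{4}$$
*is a rule that takes $A$ to $A''$.*

*Proof.* By (2), $H_{A'}(s)=H_A(s)+\gamma_1$ on the spine. Substitute this, and (3) for $A'$, into (3) for $A''$. On the side the two constants add. Sums and minima of concave functions are concave. ∎

### 3.3 The Main Algorithm

For a finite set $Q$ of points $(t,v)$ in the plane, its *envelope* is the function
$$E_Q(\theta)=\min_{(t,v)\in Q}(v+\theta t).$$
For a function $f$, let $Q+f=\{(t,v+f(t)):(t,v)\in Q\}$. Points with $v=\infty$ are always discarded.

The *summary* of a table $A$ for $\Lambda$ is the tree $S|\Lambda$, where every node $y$ stores its depth and four counters:

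- the value $A(y)$,
- the number $e_y=\min_{x\in N(y)}(A(x)-\lambda d(x))$,
- the *spine set* $\mathcal P_y=\{(d(s),A(s)):s\in P(y)\}$,
- the *side set* $\mathcal N_y=\{(d(s),H_A(s)):s\in P(y)\}$.

For now, think of the two sets as stored explicitly. The algorithm reads them only through their envelopes at $0$ and $-\lambda$, and we compress them later.

**Scanning a Summary.** Let $U(y)$ consist of $P(y)$, $N(y)$ and the descendants of $y$ in $S$. If $y$ has children $y_1,y_2$ in $S|\Lambda$, then $U(y_1)$ and $U(y_2)$ are the subtrees of the two children of $y$ in $S$. Let $f_y$ and $c_y$ be the minima of $A$ and of $A-\lambda d$ over $U(y)$. A bottom-up scan computes
$$
\begin{aligned}
f_y&=\min\{A(y),\ E_{\mathcal P_y}(0),\ E_{\mathcal N_y}(0),\ f_{y_1},\ f_{y_2}\},\\
c_y&=\min\{A(y)-\lambda d(y),\ E_{\mathcal P_y}(-\lambda),\ e_y,\ c_{y_1},\ c_{y_2}\},
\end{aligned}
$$
where the last two terms are omitted at leaves. We have $\mathrm{in}_A(y)=\min\{A(y),f_{y_1},f_{y_2}\}$, and the values of $\mathrm{in}_A$ at the children of $y$ in $S$ are $f_{y_1}$ and $f_{y_2}$.

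A top-down scan then computes $\mathrm{out}_A$ on $K(\Lambda)$. At the root $y$ it equals $e_y$. Below the root,
$$\mathrm{out}_A(y_1)=\min\{\mathrm{out}_A(y),\ c_{y_2},\ e_{y_1}\},$$
and symmetrically for $y_2$.

**The Recursion.** There are three mutually recursive procedures.

- $\mathsf{Table}(g)$ receives $S|\Lambda_g$ and returns $F_g$ on $K(\Lambda_g)$.
- $\mathsf{Solve}(C)$ receives the summary of a table $A$ for $\Lambda_C$. For every $y\in K(\Lambda_C)$ it returns the value $(A\otimes C)(y)$ and a rule that takes $A$ to $A\otimes C$.
- $\mathsf{Apply}(C)$ receives the summary of $A$ for a set $\Lambda\supseteq\Lambda_C$. It returns the summary of $A\otimes C$ for $\Lambda$, and for every $y\in K(\Lambda)$ a rule that takes $A$ to $A\otimes C$.

$\mathsf{Table}(g)$ is immediate if $g$ is a leaf. Otherwise it builds the summary of $F_{\ell(g)}$ for $\Lambda_g$, in which one value is finite, all $e_y$ are infinite and all sets are empty. It calls $\mathsf{Apply}(C(g))$ and returns the resulting values.

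$\mathsf{Solve}(C)$ has two cases. If $r\ge2$, it calls $\mathsf{Apply}$ on the children $C_1,C_2,C_3$ in this order, passing each resulting summary to the next call. It returns the final values and the compositions (4) of the rules.

If $r=1$, then $\Lambda_C=\Lambda_{b_1}$, and it obtains $B=F_{b_1}$ from $\mathsf{Table}(b_1)$. By Lemma 2, the summary of $B$ for $\Lambda_C$ consists of these values, with infinite $e_y$ and empty sets. Scanning the summaries of $A$ and $B$ gives all quantities needed to evaluate (1) on $K(\Lambda_C)$ and to write down the rules of Lemma 4. The inner minimum in $\gamma$ is the number $c_y$ of $B$.

$\mathsf{Apply}(C)$ scans its summary, contracts it to $\Lambda_C$, calls $\mathsf{Solve}(C)$, and expands the answer back to $\Lambda$. It remains to describe the contraction and the expansion.

**Contraction Phase.** Mark $\Lambda_C$ by visiting the leaves of $C$. Call a node of $S|\Lambda$ *live* if it has a marked descendant. The nodes of $K(\Lambda_C)$ are the marked leaves and the nodes with two live children.

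For $y\in K(\Lambda_C)$, let $y=y_0,y_1,\dots,y_k$ be the maximal upward path in $S|\Lambda$ with $y_1,\dots,y_k\notin K(\Lambda_C)$. For $i\ge1$ let $z_i$ be the child of $y_i$ that is not live. These paths partition the live nodes, and the subtrees of the nodes $z_i$ partition the other nodes.

With respect to $\Lambda_C$, the spine of $y$ is, from bottom to top,
$$P(y_0),\ y_1,\ P(y_1),\ \dots,\ y_k,\ P(y_k).$$
The nodes in the sets $P(y_i)$ keep their side children. For $i\ge 1$, the subtree of the side child of $y_i$ is $U(z_i)$. Hence the counters of $y$ in the contracted summary are $A(y)$ and
$$
\begin{aligned}
e'_y&=\min\Big\{\min_{i\ge0}e_{y_i},\ \min_{i\ge1}c_{z_i}\Big\},\\
\mathcal P'_y&=\bigcup_{i\ge0}\mathcal P_{y_i}\ \cup\ \{(d(y_i),A(y_i)):i\ge1\},\\
\mathcal N'_y&=\bigcup_{i\ge0}\mathcal N_{y_i}\ \cup\ \{(d(y_i),f_{z_i}):i\ge1\}.
\end{aligned}\tag{5}
$$
The summary for $\Lambda$ is kept unchanged for the next phase.

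**Expansion Phase.** Put $A'=A\otimes C$. For each $y\in K(\Lambda_C)$, the call $\mathsf{Solve}(C)$ returns $A'(y)$ and a rule $(\gamma,\psi,\varphi)$. By (2), (3) and the description of the spine above, the following values and rules are correct for $\Lambda$.

- For $i\ge1$, we have $A'(y_i)=\min\{A(y_i)+\psi(d(y_i)),\ f_{z_i}+\varphi(d(y_i))\}$.
- For $i\ge0$, the rule at $y_i$ is $(\gamma,\psi,\varphi)$ restricted to $J(y_i)$.
- For every node $x$ of $S|\Lambda$ in the subtree of some $z_i$, we have $A'(x)=A(x)+\gamma$. The rule at $x$ is $(\gamma,\gamma,\infty)$.

Now every $x\in K(\Lambda)$ has its new value and a rule $(\gamma_x,\psi_x,\varphi_x)$. By (2) and (3), its other counters in the summary of $A'$ are
$$e_x+\gamma_x,\qquad (\mathcal P_x+\psi_x)\cup(\mathcal N_x+\varphi_x),\qquad \mathcal N_x+\gamma_x .\tag{6}$$
In the new spine set only the lower of two points with equal first coordinate is kept. This does not affect the envelope.

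By induction over the decomposition, the three procedures meet their specifications. The algorithm builds $S|\Lambda_g$ for the root $g$ of $G$ in $O(n+m)$ time, calls $\mathsf{Table}(g)$, and returns $\min_y(F_g(y)-\lambda d(y))$.

### 3.4 Running Time

We charge to a component $C$ the nonrecursive work of $\mathsf{Solve}(C)$, of the call to $\mathsf{Table}$ that it may make, and of the at most three calls to $\mathsf{Apply}$ for its children. All of these work on contracted trees with $O(w(C))$ nodes. The initial calls to $\mathsf{Table}$ and $\mathsf{Apply}$ are treated as one more component of weight $m$.

Let $\lambda=0$. Then all functions in Lemma 4 are constant, and so are their restrictions and compositions. Envelopes are read only at $0$. We may therefore replace each point set by one of its lowest points, and every union in (5) and (6) becomes a minimum. The work charged to $C$ is $O(w(C))$, and Lemma 3 gives the following.

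**Theorem 6.** *If $\lambda=0$, the minimum cost of a DTL reconciliation can be computed in $O(n+m\log m)$ time.*

## 4 The New Algorithm for General Costs

When $\lambda>0$, a duplication placed high on a spine pays for more losses than one placed low. The best point of a spine set can then change with every duplication, so one point per set is not enough. The functions in a rule can also have many pieces. We first bound the number of pieces, and then compress the point sets.

### 4.1 The Size of the Rules

A function is stored as the sorted list of its linear pieces. A *breakpoint* is a boundary between consecutive pieces in the list. Sums, minima and restrictions are computed by scanning the lists.

Call a rule *regular* if $\psi$ is nonincreasing and, unless $\varphi\equiv\infty$,

1. $\varphi(t)+\lambda t$ is nonincreasing, and
2. $\varphi(t)+\lambda t-\psi(t)$ is nondecreasing.

The rules of Lemma 4 are regular, because there $\varphi(t)+\lambda t$ is constant and $\psi$ is nonincreasing. The rules $(\gamma,\gamma,\infty)$ are regular, and so are restrictions of regular rules.

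**Lemma 7.** *The composition of two regular rules is regular. Its function $\varphi$ has at most one more breakpoint than $\varphi_1$, $\psi_2$ and $\varphi_2$ have together.*

*Proof.* The function $\psi=\psi_1+\psi_2$ is nonincreasing. Put $u=\varphi_1+\psi_2$ and $v=\gamma_1+\varphi_2$, so that $\varphi=\min\{u,v\}$. When finite, both $u+\lambda t$ and $v+\lambda t$ are nonincreasing, and both
$$u+\lambda t-\psi=\varphi_1+\lambda t-\psi_1,\qquad v+\lambda t-\psi=\gamma_1+(\varphi_2+\lambda t-\psi_2)-\psi_1$$
are nondecreasing. Taking a minimum preserves monotonicity, so the composition is regular.

If $u$ or $v$ is infinite, the bound on the breakpoints is clear. Otherwise
$$v-u=\gamma_1+(\varphi_2+\lambda t-\psi_2)-(\varphi_1+\lambda t)$$
is nondecreasing. Hence $\varphi$ equals $v$ up to some point and $u$ after it. Only this point can be a new breakpoint. ∎

Thus all rules in the algorithm are regular. Let $p(C)$ and $q(C)$ be the total numbers of breakpoints in the functions $\psi$ and $\varphi$, respectively, returned by $\mathsf{Solve}(C)$.

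**Lemma 8.** *For a component $C$ of weight $w$ we have $p(C)\le2w$ and $q(C)\le6w\log_2w$. The rules returned by $\mathsf{Apply}(C)$ satisfy the same bounds.*

*Proof.* The expansion phase restricts each function to intervals $J(y_i)$ with disjoint interiors, and its other rules have no breakpoints. So it does not increase either total.

We use induction on $r$. If $r=1$, there are fewer than $2w$ rules. In each of them $\psi$ has at most one breakpoint and $\varphi$ has none.

If $r\ge2$, then $p(C)\le p(C_1)+p(C_2)+p(C_3)\le2w$, where a missing child contributes zero. We compose at most twice at each of fewer than $2w$ nodes, and $q(C_2)=0$. By Lemma 7,
$$q(C)\le q(C_1)+q(C_3)+p(C_2)+p(C_3)+4w\le q(C_1)+q(C_3)+6w.$$
Both $C_1$ and $C_3$ have weight at most $w/2$, so $q(C_1)+q(C_3)\le6w(\log_2w-1)$. ∎

### 4.2 Hulls and Layers

The *hull* of a point set is the sequence of vertices of its lower convex hull, ordered by first coordinate. A set and its hull have the same envelope. New first coordinates are introduced only in (5), as depths of nodes of a contracted tree. All such nodes belong to the initial contracted tree, so every hull has fewer than $2m$ vertices.

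We use the following result of Overmars and van Leeuwen [11]. Suppose that two lower hulls with at most $h$ vertices are separated by a vertical line and stored in balanced search trees. Then their common lower tangent can be found in $O(\log h)$ steps by descending the two trees simultaneously. Each step takes constant time, given the current vertex of each hull and its neighbors.

**Lemma 9.** *Hulls can be stored so that each of the following operations takes $O(\log m)$ time and leaves its arguments unchanged.*

- **Evaluate:** *return $E_Q(\theta)$ and a vertex attaining it.*
- **Shear:** *add a linear function to $Q$.*
- **Split:** *cut $Q$ at a given first coordinate.*
- **Join:** *return the hull of the union of two hulls separated by a vertical line.*

*Proof.* Store the vertices in an AVL tree [10]. Each tree node holds a vertex, the coordinates of its two neighbors, and a pending linear function that is to be added to its whole subtree. Adding a linear function preserves order and convexity, so a shear changes only the root. A descent obtains true coordinates by summing the pending functions along its path.

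To evaluate, descend by comparing $-\theta$ with the slopes of the two edges at the current vertex. To split, use the split operation of AVL trees. To join, find the common tangent, split both hulls at its endpoints, and concatenate the two outer parts.

Pending functions are pushed to the children before a tree node is restructured. Only a constant number of vertices get new neighbors. Each operation thus modifies $O(\log m)$ tree nodes, and copying these nodes and their ancestors [7] preserves the arguments. ∎

A hull forgets points. The next lemma shows that the forgotten points are never needed, because the functions in a rule are concave.

**Lemma 10.** *Let $f$ be a concave function with $k$ linear pieces on an interval that contains all first coordinates of $Q$. Then the envelope of $Q+f$ depends only on $f$ and the envelope of $Q$. Given the hull of $Q$, a hull with the envelope of $Q+f$ can be computed with $O(k)$ operations of Lemma 9.*

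*Proof.* By concavity, $f(t)=\min_i(\alpha_it+\beta_i)$ on the interval, where the lines extend the pieces of $f$. Exchanging the two minima gives
$$E_{Q+f}(\theta)=\min_i\big(E_Q(\theta+\alpha_i)+\beta_i\big).$$
This proves the first claim, and allows us to replace $Q$ by its hull. Split the hull at the breakpoints of $f$, shear each part by its piece of $f$, and join the parts in order. ∎

We represent every side set by one hull. This does not work for spine sets, because the two sets united in (6) may interleave, and then they cannot be joined. We keep them apart instead. A spine set is represented by a list of hulls, called *layers*, whose union has the envelope of the spine set. All spine sets of a summary have the same number $L$ of layers, some of which may be empty. In all hulls stored at $y$, the first coordinates are depths of nodes in $P(y)$.

The operations on summaries are carried out as follows.

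- **Scanning.** To evaluate a spine set, evaluate its $L$ layers and take the minimum.
- **Contraction.** The sets in (5) occupy disjoint ranges of depths. Join the side hulls and the new side points in order of depth. Do the same separately for each layer, putting the new spine points into the first layer.
- **Expansion.** Using Lemma 10, add $\psi_x$ to each layer. Append the old side hull plus $\varphi_x$ as layer $L+1$. Finally, shear the side hull by the constant $\gamma_x$.

The envelope of a union is the minimum of the envelopes. Together with Lemma 10, this shows that the representation always has the same envelopes as the explicit sets of Section 3.3. The algorithm therefore computes the same values.

### 4.3 Running Time

A call to $\mathsf{Table}$ starts with one layer. If $\mathsf{Solve}$ receives $L$ layers, its calls to $\mathsf{Apply}$ receive at most $L+2$. It returns only values and rules, so layers created deeper in the recursion never reach the caller. By Lemma 3, every summary has $L=O(\log m)$ layers.

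Consider the work charged to a component of weight $w$, as in Section 3.4. Scanning and contraction use $O(wL)$ hull operations. By Lemmas 8 and 10, an expansion uses $O(wL)$ hull operations for the functions $\psi$, and $O(w+w\log w)$ for the functions $\varphi$. Restricting, evaluating and composing the rules by scanning their lists takes $O(w+w\log w)$ time.

In total there are $O(w\log m)$ hull operations, and the charged time is $O(w\log^2m)$. Summing with Lemma 3 gives the following.

**Theorem 11.** *For all $\delta,\tau,\lambda\ge0$, the minimum cost of a DTL reconciliation can be computed in $O(n+m\log^3m)$ time.*

## 5 Implementation

This section describes how to recover a reconciliation and accounts for space and arithmetic. We have not evaluated the algorithms experimentally.

**Routes.** Every term of (1) uses exactly one entry of $A$. Thus
$$(A\otimes B)(s)=\min_x\big(A(x)+\kappa_B(x,s)\big)$$
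for a function $\kappa_B$ that does not depend on $A$. For $B=F_b$ and given $x$ and $s$, an event and an image of $b$ that attain $\kappa_B(x,s)$ can be found in $O(|b|)$ time. We try all nodes of $K(\Lambda_b)$, and test ancestry in constant time using preorder intervals in $S$.

Fix a call $\mathsf{Table}(g)$, with $C(g)=(g_1,\dots,g_r)$ and $g_0=\ell(g)$. A *route* of length $i$ is a sequence $s_0=\sigma(g_0),s_1,\dots,s_i$ of nodes of $S$. Its *value* is
$$\lambda d(s_0)+\sum_{j=1}^i\kappa_{F_{b_j}}(s_{j-1},s_j).$$
Then $F_{g_i}(s)$ is the least value of a route of length $i$ that ends at $s$.

We store a route as a backward linked list of *moves* $(j,s_j)$. At a step without a recorded move, the route stays where it is. Lists share their tails, so appending a move takes constant time, and staying needs no change at all.

**Maintaining the Routes.** In a summary of $F_{g_i}$, we attach a route of length $i$ to every finite entry, with the following invariant.

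- The route of a value $A(y)$ ends at $y$ and has value at most $A(y)$.
- The route of $e_y$ ends at some $x\in N(y)$ and has value at most $e_y+\lambda d(x)$.
- A point $(d(s),v)$ records its spine node $s$ and a route of value at most $v$. The route ends at $s$ if the point is in a spine set, and in the subtree of the side child of $s$ if it is in a side set.

A minimum inherits the route of a term attaining it. This covers scanning and contraction. When (1) is evaluated at $y$ for the node $g_j$, the second line keeps the route of $A(y)$. The other lines append $(j,y)$ to the route of the entry of $A$ that they use.

By the proofs of Lemmas 4 and 5, adding $\gamma$ or $\psi$ pays for staying in place, so the list is unchanged. For $\varphi$, we label each piece with an index. In Lemma 4 for the node $g_j$ the label is $j$, and under restriction and composition the pieces keep their labels. By (4) and induction, a piece with label $j$ pays for staying in the side until step $j-1$, moving to the spine at step $j$, and staying there afterwards. Adding it to an entry at the spine node $s$ therefore appends the move $(j,s)$.

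In a hull this last update is postponed. The label is stored with the pending linear function, and the move is created when an evaluation returns the vertex. A vertex gets a label only when it is copied from a side hull into a new layer, so it has at most one label. All of this adds only a constant factor to the running time.

**Recovering the Reconciliation.** Keep the output of every call to $\mathsf{Table}$, with its routes. These outputs have $O(m\log m)$ entries in total, by Lemma 3. Since the entries are exact, their routes are optimal.

Start from an entry of the root table that minimizes $F_g(y)-\lambda d(y)$. Its route gives $\mu$ on the leftmost path. For each $j$, find an event at $g_j$ and an image of $b_j$ that attain $\kappa_{F_{b_j}}(s_{j-1},s_j)$. Then continue in the subtree of $b_j$, with the route stored for that image. This takes $O(m\log m)$ time.

**Space and Arithmetic.** The work charged to a component of weight $w$ allocates $O(w\log^2m)$ words for hulls and rules. The hulls can be released when its call to $\mathsf{Solve}$ returns, and the returned rules once the caller has used them. By Lemma 3, the active calls occupy $O(m\log^2m)$ words. Each component creates $O(w\log m)$ moves, which is $O(m\log^2m)$ in total.

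The algorithms use only the four arithmetic operations and comparisons. If the costs are integers bounded by a polynomial in $n+m$, then so are all finite table entries, hull coordinates and coefficients of pieces. Breakpoints and the intersections used in the tangent search are then fractions with polynomially bounded numerators and denominators. In this case the bounds also hold on a word RAM with words of $O(\log(n+m))$ bits.

**Theorem 12.** *For all $\delta,\tau,\lambda\ge0$, an optimal DTL reconciliation of a gene tree with $m$ leaves and a species tree with $n$ leaves can be computed deterministically in $O(n+m\log^3m)$ time and $O(n+m\log^2m)$ space. If $\lambda=0$, it can be computed in $O(n+m\log m)$ time.*

## 6 Conclusion

We have shown that undated DTL reconciliation of rooted binary trees takes near-linear time, improving on the $O(mn)$ dynamic program. The algorithms extend the decomposition and contraction method of [3] from counting to a dynamic program in which each component depends on the previous one.

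The following questions remain open.

- Can the $O(n+m\log m)$ bound be reached for all costs? Is linear time possible, as it is without transfers?
- For an unrooted gene tree, can the best rooting be found in near-linear time?
- Is there a subquadratic algorithm for dated species trees of arbitrary shape? Lemma 4 fails there, since the permitted transfers change along a spine.
- Can the hulls be laid out so that the algorithm for general costs is cache oblivious, like the algorithms in [3]?
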